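# Cosmic-Time Correlators of Double-Scaled SYK at Finite λ and the dS-JT Dictionary

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper tests the conjecture of [1] that double-scaled SYK at infinite temperature (DSSYK$_\infty$) is dual to de Sitter JT gravity. The comparison in [1] used the fermion two-point function at $\lambda=q^2/N=0$. We derive this function at every finite $\lambda$ from the microscopic Hamiltonian, with errors that vanish for cosmic times up to $o(\sqrt N/\log N)$. The decay rate depends on the energy, and at infinite temperature exponential decay gives way to a $t^{-3}$ tail. We then study collective operators, which were left open in [1] as possible bulk fields. We treat all operators of size at most $q/10$, and all operators of bounded degree in the couplings with bounded fourth moment. Their limiting autocorrelations are positive mixtures of decaying exponentials. None of them shows the echo at $t_*\sim\ell\log S$ that would signal the emergence of the static patch.

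## 1 Introduction

This paper takes up two questions left open by Rahman [1], who, building on [2,3], proposed JT gravity with positive cosmological constant (dS-JT) as the dual of DSSYK$_\infty$. What is the fermion two-point function at cosmic times when $\lambda>0$? Does the model contain collective operators that propagate into the static patch?

Our answer to the first question is
$$
\boxed{G(t)=\int_0^\pi d\mu(\theta)\,e^{-\mathcal T_\lambda t\sin\theta},\qquad \mathcal T_\lambda=2\mathcal J\,e^{\lambda/4}\sqrt{\frac{\lambda}{\sinh\lambda}}}\tag{1.1}
$$
where $\mu$ is the density of states (3.2). At $\lambda\to0$ this becomes the $e^{-2\mathcal Jt}$ used in [1]. Our answer to the second question is negative for two large classes of operators (Theorems 2 and 3).

At $\lambda=0$ the dependence of the decay rate on energy follows from the large-$q$ solution [4]. At finite $\lambda$ the chord rules [5] describe the limit $N\to\infty$ at fixed *string* time, before a single fermion has begun to decay. One can guess (1.1) by putting $\Delta=1/q$ in the chord two-point function, and power-law tails are known within the chord model [8]. But the chord rules have corrections of relative order $N^{-1/2}$ [9], and one unit of cosmic time lasts of order $\sqrt N$ string times. The problem is to show that these corrections do not accumulate.

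Rigorous work on the microscopic model includes the global density of states [10], the spectral edge [11,12], and a local law in the regime with Gaussian density [13]. We borrow the oscillator representation and its Johnson-scheme analysis from Basu, Kothari and Midha [11], whose method He [12] extended to $q\sim\sqrt N$. Our main new step is to trap the growth rate of the chord number between an upper bound and a monotone lower bound that agree to leading order. The use of a monotone velocity is modelled on the positive-commutator method of scattering theory.

The bulk echo was found in [1] and studied further by Milekhin and Xu [14]. Recent formulations of the duality assign bulk propagation to singlets [15]. Objections by Witten and Maldacena to a related flat-space duality are reported in [16]. They concern a short-time singularity, whereas our obstruction concerns late times.

We first state the bulk prediction and set up the model at finite $N$. We then follow the chords out to cosmic times and use the result to compute correlation functions. We close with the cases that remain open. Three lemmas are proved in the appendix.

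## 2 The Static Patch Prediction

We use the dictionary of [1]. The de Sitter radius is $\ell\sim\mathcal J^{-1}$, the entropy is $S\sim N$, and boundary operators live on a stretched horizon $r=r_{\rm sh}$. A light ray travels from there to the pode and back in a time
$$t_*=2\ell\,\mathrm{artanh}(r_{\rm sh}/\ell)\sim\ell\log S .$$

Set $\ell=1$ and $r=\tanh x$. The dilaton-coupled scalar of [1] is the $s$-wave of a scalar in dS$_3$, with $\Delta_\pm=1\pm\sqrt{1-m^2}$. Its regular mode is
$$r^{-1/2}u_\omega\ \propto\ (1-r^2)^{-i\omega/2}\,{}_2F_1\Big(\tfrac{\Delta_+-i\omega}2,\tfrac{\Delta_--i\omega}2;1;r^2\Big).$$
With scattering normalization, the hypergeometric connection formula gives
$$u_\omega=2\cos(\omega x+\delta(\omega))+O(e^{-2x}),\qquad \delta=\arg\frac{2^{-i\omega}\,\Gamma(i\omega)}{\Gamma\big(\frac{\Delta_++i\omega}2\big)\Gamma\big(\frac{\Delta_-+i\omega}2\big)} .$$
Stirling's formula gives $\delta'=O(\omega^{-2})$.

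Smear the field at $x=t_*/2$ with a function $w(t)$. Choose $w$ so that $W=|\hat w|^2\coth(\pi\omega)/\omega$ is a fixed smooth bump in $\omega/\omega_0$, supported in $[1,1+\epsilon]$. The frequency $\omega_0\ge1$ may depend on $S$. The normalized symmetric correlator in the Euclidean vacuum is
$$C_{\rm bulk}(t)=\frac{\int d\omega\,W(1+\cos\Theta)\cos\omega t}{\int d\omega\,W(1+\cos\Theta)}+o(1),\qquad\Theta=\omega t_*+2\delta .$$
Pick $t_1\in[0,2\pi/\omega_0)$ with $\omega_0t_1=2\delta(\omega_0)$ modulo $2\pi$. Across the band, $\omega(t_*+t_1)=\Theta+O(\epsilon)$ modulo $2\pi$. Oscillating terms integrate to zero as $S\to\infty$, so
$$\boxed{C_{\rm bulk}(t_*/2)=o(1),\qquad C_{\rm bulk}(t_*+t_1)=\tfrac12+O(\epsilon)+o(1).}\tag{2.1}$$
This is the echo that a boundary dual must reproduce.

## 3 DSSYK at Finite $N$

### 3.1 Conventions

Let $N$ and $q$ be even, with $\lambda=q^2/N$ in a fixed compact subset of $(0,\infty)$. The fermions obey $\{\chi_i,\chi_j\}=2\delta_{ij}$. We write $\chi_B$ for the ordered product over a set $B$ and call $|B|$ its size. The trace is normalized by $\mathrm{tr}\,1=1$. Put
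$$h=M^{-1/2}\sum_{|I|=q}g_I\Psi_I,\qquad\Psi_I=i^{q/2}\chi_I,\qquad M=\binom Nq,$$
with independent standard Gaussians $g_I$. The cosmic Hamiltonian of [1] is $H_c=\sigma h$, where
$$\sigma^2=\frac{N\mathcal J^2}2\prod_{j<q}\Big(1-\frac jN\Big)=\frac{N\mathcal J^2}2e^{-\lambda/2}\big(1+O(1/q)\big).\tag{3.1}$$
Cosmic time $t$ corresponds to string time $\tau=\sigma t$. We write $\psi_s=e^{-ihs}$, so that $O(t)=\psi_\tau^\dagger O\psi_\tau$.

Set $\mathsf q=e^{-2\lambda}$, $[m]=(1-\mathsf q^m)/(1-\mathsf q)$ and $E_0=2/\sqrt{1-\mathsf q}$. Define
$$E=E_0\cos\theta,\qquad d\mu=(\mathsf q;\mathsf q)_\infty\,|(e^{2i\theta};\mathsf q)_\infty|^2\frac{d\theta}{2\pi},\qquad v(E)=\sqrt{(E_0^2-E^2)_+}\,.\tag{3.2}$$

Fix any $t_0>0$ and take $t\ge t_0$. Our small parameter is
$$\boxed{\eta=\frac{\mathcal Jt\,\log N}{\sqrt N}}$$
Positive constants $C,c$ depend only on $\mathcal Jt_0$ and the range of $\lambda$, and may change from line to line. We may assume that $\eta$ is small, since our final estimates are otherwise trivial. Note that $N^{-1/2}\le C\eta$.

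### 3.2 Chord Number and Size

Consider matrix-valued functions of $g$, with inner product $\langle X,X'\rangle=\mathbb E\,\mathrm{tr}X^\dagger X'$ and norm $\|X\|$. For a single sample we write $|X|^2=\mathrm{tr}X^\dagger X$. Let $\partial_I=\partial/\partial g_I$, whose adjoint is $g_I-\partial_I$. With $\Psi_I$ acting from the left, define
$$a_I=\Psi_I\partial_I,\qquad A=M^{-1/2}\sum_Ia_I,\qquad\mathcal N=\sum_Ia_I^\dagger a_I .$$
The operator $\mathcal N$ measures the Hermite degree in the couplings, and serves as a chord number at finite $N$. Left multiplication by $h$ and the velocity of $\mathcal N$ are
$$h=A+A^\dagger,\qquad p=i[h,\mathcal N]=i(A-A^\dagger).$$

Size is recorded by $Y\chi_B=(1-2|B|/N)\chi_B$, which commutes with $\mathcal N$. Let $K_kX$ be the average of $\chi_B^\dagger X\chi_B$ over $|B|=k$, and put $K=K_q$. On a monomial $\chi_{B'}$ of size $d$, with $kd$ even, the eigenvalue of $K_k$ is $K_k(d)=\mathbb E_B(-1)^{|B\cap B'|}$.

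**Lemma 1.** *Let $y=1-2d/N$ and $k\le q$. For large $N$:*

- *(a) $|K_k(d)|\le e^{-k(1-y^2)/3}$ and $|K_k(d)-y^k|\le k^2/N$.*
- *(b) $K(d)=K(N-d)=e^{-2qd/N}+O_L(1/q)$ for $d\le Lq$.*
- *(c) $K\ge-e^{-q}$.*

**Lemma 2.** *The operator $\mathcal E=AA^\dagger-\mathsf qA^\dagger A-1$ preserves degree and obeys $\pm\mathcal E\le C\mathcal N/q$. On vectors of degree at most $n$, both $A$ and $A^\dagger$ have norm at most $R_n/2$, where*
$$R_n=E_0\big(1+O(n/N+1/q)\big).$$

The two-sided estimate on $\mathcal E$ becomes useless at $n\sim q$, which is where cosmic times begin. The one-sided norm bound stays accurate until $n\sim N$.

## 4 Chords at Cosmic Times

### 4.1 Monotonicity and Cutoffs

Duhamel's formula gives $A\psi_s=-i\int_0^sK(\psi_u)\,\psi_{s-u}\,du$. Hence $\|A\psi_s\|\le|s|$, and cyclicity of the trace gives
$$\boxed{\langle\psi_s,p\,\psi_s\rangle=2\int_0^s\langle\psi_u,K\psi_u\rangle\,du .}\tag{4.1}$$
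By Lemma 1(c), the mean velocity cannot decrease, except at an exponentially small rate. It therefore suffices to compute it at an early time.

**Lemma 3.** *Let $s_0=N^{1/6}$. For $|s|\le s_0$,*
$$\langle1,\psi_s\rangle=\int e^{-iEs}d\mu+O(N^{-1/6}),\qquad\langle\psi_{s_0},p\,\psi_{s_0}\rangle=\int v\,d\mu+O(N^{-1/6}).$$

Let hats denote compression to degrees at most $n$, and put $\hat\psi_s=e^{-i\hat hs}1$. We have $\hat h^j1=h^j1$ for $j\le n$. If $R_n\le2E_0$ and $n\ge4eE_0|s|$, Taylor's theorem gives
$$\|\psi_s-\hat\psi_s\|\le2(eR_n|s|/n)^n\le2^{1-n}.\tag{4.2}$$
The expectations of $p$ in these two vectors then differ by $O((1+|s|)2^{-n})$, by the bounds on $A\psi_s$ and $A^\dagger\hat\psi_s$.

In the rest of this section $n=\lceil8eE_0\tau\rceil$. Then (4.2) holds for $|s|\le2\tau$, and $n\log N/N\le C\eta$.

To handle functions of the energy, let $\|F\|_*$ be $\sup|F|$ plus the Hölder-$\frac12$ seminorm. Since $\|h^n1\|\le(2E_0)^n$, the mean spectral weight of $h$ outside $[-4E_0,4E_0]$ is at most $4^{-n}$. We may therefore multiply $F$ by a fixed cutoff. Convolution with the Fejér kernel, followed by Plancherel and Cauchy–Schwarz, gives for $U\ge1$
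$$F(E)=\int_{-U}^U\gamma(u)e^{iEu}du+O\big(\|F\|_*U^{-1/2}\big),\qquad\int|\gamma|\le C\|F\|_*U^{1/2}.\tag{4.3}$$
Put $\Phi_F=F(h)\psi_\tau$. Combining (4.3) with (4.2) at $U=\tau$, and with Lemma 3 at $U=s_0$, we obtain
$$\|\Phi_F-F(\hat h)\hat\psi_\tau\|\le C\|F\|_*\tau^{-1/2},\qquad\langle1,F(\hat h)1\rangle=\int Fd\mu+O\big(\|F\|_*N^{-1/12}\big).\tag{4.4}$$

### 4.2 Ballistic Growth

**Proposition 4.** *Uniformly in $\alpha\ge0$,*
$$\big\|\big(e^{-\alpha\mathcal N/\tau}-e^{-\alpha v(h)}\big)\Phi_F\big\|\le C\|F\|_*\eta^c .$$

*Proof.* By Lemma 2,
$$\hat h^2+\hat p^2=2(\hat A\hat A^\dagger+\hat A^\dagger\hat A)\le R_n^2 .$$
The square root is operator monotone, so
$$\hat p\le|\hat p|\le V:=(R_n^2-\hat h^2)^{1/2}.\tag{4.5}$$
Also $V=v(\hat h)+O(\eta^{1/2})$ in operator norm.

The expectation of $V$ in $\hat\psi_s$ is conserved, and by (4.4) it equals $\int v\,d\mu+O(\eta^{1/6})$. For $s_0\le s\le2\tau$, Lemma 3 and (4.1) show that the expectation of $\hat p$ is at least $\int v\,d\mu-CN^{-1/6}$. Thus (4.5) is almost saturated. Since $0\le V-\hat p\le2R_n$, we have $(V-\hat p)^2\le2R_n(V-\hat p)$, and so
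$$\|(\hat p-v(\hat h))\hat\psi_s\|\le C\eta^{1/12},\qquad s_0\le s\le2\tau .$$

Integrating $i[\hat h,\mathcal N]=\hat p$ gives $\mathcal N\hat\psi_s=\int_0^se^{-i\hat h(s-u)}\hat p\,\hat\psi_u\,du$. The interval $u<s_0$ contributes $O(s_0)$. Hence
$$\|(\mathcal N/\tau-v(\hat h))\hat\psi_s\|\le C\eta^{1/12},\qquad|s-\tau|\le s_0 .$$
The operator $\mathcal N/\tau$ is bounded on the truncated space. Applying (4.3) with $U=\eta^{-1/12}$ therefore gives
$$\|(\mathcal N/\tau-v(\hat h))F(\hat h)\hat\psi_\tau\|\le C\|F\|_*\eta^{1/24}.$$
Apply this to the functions $e^{-\alpha'v}F$ in the identity
$$e^{-\alpha\mathcal N/\tau}-e^{-\alpha v(\hat h)}=-\int_0^\alpha e^{-(\alpha-\alpha')\mathcal N/\tau}\big(\mathcal N/\tau-v(\hat h)\big)e^{-\alpha'v(\hat h)}d\alpha' .$$
After removing the hats with (4.4), the error is at most $C(1+\alpha)^2\|F\|_*\eta^{1/24}$. This proves the claim for $\alpha\le\alpha_1=\eta^{-1/100}$.

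By (4.4) and monotonicity in $\alpha$,
$$\|e^{-\alpha v(h)}1\|^2\le C(\alpha^{-1}+\eta^c).\tag{4.6}$$
So at $\alpha=\alpha_1$ both terms in the proposition have norm $O(\|F\|_*\eta^c)$. Both norms decrease with $\alpha$, which covers $\alpha>\alpha_1$. ∎

### 4.3 Size Follows Chord Number

At fixed string time, size is proportional to chord number [6]. A product of $m$ independent random chords has mean $Y$ equal to $b^m$, where $b=1-2q/N$ (compare [9]). We must show that interference cannot favor atypical products.

**Proposition 5.** $\ \|(Y-b^{\mathcal N})\Phi_F\|\le C\|F\|_*\eta^{1/2}$.

*Proof.* The degree-$m$ part of a vector $X$ has squared norm
$$\frac1{m!}\sum_{I_1,\dots,I_m}|\mathbb E\,\partial_{I_1}\cdots\partial_{I_m}X|^2 .$$
For $X=\psi_s$, Duhamel's formula bounds each derivative by $|s|^mM^{-m/2}$. Conjugating $\psi_s$ by $\chi_j$ reverses the couplings that contain $j$. The averaged derivative is therefore a multiple of $\chi_{I_1\triangle\cdots\triangle I_m}$. It follows that the weight of $\psi_s$ on $\{\mathcal N=m,\ |Y-b^m|>\varepsilon\}$ is at most
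$$\frac{s^{2m}}{m!}\;\mathbb P\Big(\big|1-\tfrac2N|I_1\triangle\cdots\triangle I_m|-b^m\big|>\varepsilon\Big),$$
where the $I_a$ are independent uniform $q$-sets.

Generate each $I_a$ by including every index independently with probability $q/N$, and then conditioning on $|I_a|=q$. Each conditioning event has probability at least $1/(N+1)$. Before conditioning, the $N$ parities are independent signs of mean $b^m$. Hoeffding's inequality bounds the probability above by $2(N+1)^me^{-N\varepsilon^2/2}$.

Choose $\varepsilon^2=8n\log(N+1)/N=O(\eta)$. For $|s|\le2\tau\le N$, the sum over $m\le n$ is at most $2e(N+1)^{-n}$. Degrees above $n$ are controlled by (4.2). Thus the projection of $\psi_s$ on $|Y-b^{\mathcal N}|>\varepsilon$ is exponentially small. By (4.3) with $U=\tau$, the same projection of $\Phi_F$ has norm $O(\|F\|_*\tau^{-1/2})$. Since $\tau^{-1/2}\le C\eta^{1/2}$, the claim follows. ∎

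## 5 Correlation Functions and the Missing Echo

### 5.1 The Two-Point Function at Finite λ

Let $f_1,f_2$ be real bounded Lipschitz functions. Write $\|f\|_{\rm L}$ for $\sup|f|$ plus the Lipschitz constant, and put
$$G_k^{f_1f_2}(t)=\int d\mu\,f_1(E)f_2(E)\,e^{-k\mathcal T_\lambda t\sin\theta}.$$

**Theorem 1.** *Uniformly in $|B|=k\le q$ and $t\ge t_0$,*
$$\boxed{\mathbb E\,\mathrm{tr}\big[f_1(h)\,\chi_B^\dagger(t)\,f_2(h)\,\chi_B\big]=G_k^{f_1f_2}(t)+O\big(\|f_1\|_{\rm L}\|f_2\|_{\rm L}\,\eta^c\big).}$$

*Proof.* Permutation invariance lets us average over $B$. The left side then equals $\langle\Phi_{f_1},K_k\Phi_{f_2}\rangle$.

Let $k_1=\eta^{-1/4}$. For $k\le k_1$, Lemma 1(a) and Proposition 5 replace $K_k$ by $Y^k$ and then by $b^{k\mathcal N}$, with error $O(\eta^{1/4})$. Proposition 4 replaces this by $e^{-\alpha v(h)}$, where $\alpha=-k\tau\log b$. By (3.1),
$$\alpha E_0=\frac{2kq\sigma E_0t}N\big(1+O(1/q)\big)=k\mathcal T_\lambda t\,\big(1+O(1/q)\big).$$
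Now use (4.4) if $\alpha\le\alpha_1$ and (4.6) otherwise.

For $k>k_1$, Lemma 1(a) gives $|K_k|\le e^{-k_1(1-Y^2)/3}$. Replacing $Y$ by $b^{\mathcal N}$ again costs $O(\eta^{1/4})$. Since $q\tau/N\ge c$, the resulting operator is at most $e^{-ck_1}+e^{-ck_1\mathcal N/\tau}$. Proposition 4 and (4.6) show that the left side is within the stated error of zero. So is $G_k^{f_1f_2}$. ∎

Taking $k=1$ and $f_1=f_2=1$ proves (1.1). The retarded function of [1] is $2G(t)$ for $t>0$. The decay rate at energy $E$ is
$$\mathcal T_\lambda\sqrt{1-E^2/E_0^2}\,.$$
As $\lambda\to0$, the measure $\mu$ concentrates at $\theta=\pi/2$ and the rate tends to the tomperature $2\mathcal J$ of [3].

At finite $\lambda$ the spectral edges dominate at late times. Near $\theta=0$ we have $d\mu\simeq(2/\pi)(\mathsf q;\mathsf q)_\infty^3\,\theta^2d\theta$, and similarly near $\pi$. Therefore
$$\boxed{G(t)\simeq\frac{8\,(\mathsf q;\mathsf q)_\infty^3}{\pi\,(\mathcal T_\lambda t)^3}\qquad(t\to\infty).}\tag{5.1}$$
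The error in Theorem 1 is smaller than this tail for $\mathcal Jt$ up to a small power of $N$. In particular, the correlator at $t_*$ is of order $(\log N)^{-3}$. Quasinormal decay would make it a power of $1/N$.

### 5.2 Small Operators in a Single Sample

A collective operator might be tailored to the couplings. For small operators this makes no difference. Let $\mathcal S$ be the span of the $\chi_B$ with $\min(|B|,N-|B|)\le q/10$. Let $O_k$ be the part of $O\in\mathcal S$ on which this minimum equals $k$.

**Theorem 2.** *Fix $t\ge t_0$ and $f_1,f_2$. With probability at least $1-e^{-q}$, simultaneously for all $O,O'\in\mathcal S$,*
$$\mathrm{tr}\big[f_1(h)O^\dagger(t)f_2(h)O'\big]=\sum_k\mathrm{tr}(O_k^\dagger O'_k)\,G_k^{f_1f_2}(t)+O\big(\|f_1\|_{\rm L}\|f_2\|_{\rm L}|O||O'|\,\eta^c\big).$$

*Proof.* Normalize $\|f_j\|_{\rm L}=1$, and let $Z(g)$ be the matrix of the left side in the monomial basis.

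Conjugation by $\chi_j$ preserves the ensemble and multiplies $\chi_B$ by $(-1)^{|B|+1_{j\in B}}$. For even $N$ these signs distinguish all monomials, so $\mathbb EZ$ is diagonal. The product of all $N$ fermions commutes with $h$, so $B$ and its complement have the same diagonal entry. Theorem 1 evaluates these entries.

For Lipschitz $F$ we have
$$|F(h)-F(h')|\le\mathrm{Lip}(F)\,|h-h'|=\mathrm{Lip}(F)\,M^{-1/2}|g-g'| .$$
By the Gaussian Poincaré inequality, each entry of $Z$ has variance at most $C\tau^2/M$. Now $\dim\mathcal S\le2(10eN/q)^{q/10}$, while $M\ge(N/q)^q$ and $\tau\le N$. The variances therefore sum to at most $e^{-3q}$. By Markov's inequality, $Z-\mathbb EZ$ has operator norm at most $e^{-q}$ with the stated probability. ∎

### 5.3 Collective Operators of Any Size

Singlets such as $\sum_i\chi_i\partial_t^j\chi_i$ contain monomials of size up to $jq$, so Theorem 2 does not cover them. They are, however, polynomials of bounded degree in the couplings. This remains true after subtracting a polynomial in $h$ of bounded degree and normalizing.

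**Theorem 3.** *Suppose that $\|O_N\|=1$, and that $\langle O_N,\mathcal NO_N\rangle$ and $\mathbb E\,\mathrm{tr}(O_N^\dagger O_N)^2$ are bounded in $N$. Let $C_N(t)=\mathbb E\,\mathrm{tr}\,O_N^\dagger(t)O_N$.*

- *(i) Every subsequential pointwise limit of $C_N$ on $t>0$ is completely monotone. That is, it equals $\int_0^\infty e^{-\gamma t}d\rho(\gamma)$ for a positive measure $\rho$.*
- *(ii) If $\mathcal Jt_N$ and $\mathcal Jt_N'$ tend to infinity and are $o(\sqrt N/\log N)$, then $C_N(t_N)-C_N(t_N')\to0$.*

The idea is that different energies create chords at different speeds, and an operator of bounded degree cannot make up the difference. Only its part that is conserved on the string scale contributes at cosmic times, and that part is covered by Theorem 2.

*Proof.* Take all limits along an arbitrary free ultrafilter. We construct one completely monotone function $C_\infty$, continuous at infinity, such that
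$$\lim C_N(t_N)=C_\infty(\lim t_N)$$
for every sequence $t_N$ bounded away from zero with $\eta\to0$. Both claims follow from this.

*Step 1: the limiting algebra.* For each $m$, take bounded sequences of vectors of degree $m$, with the limiting inner product, modulo null sequences. Let $\mathcal K$ be the orthogonal sum of these spaces. The bound on the mean degree makes $(O_N)$ a unit vector $O\in\mathcal K$.

By Lemma 2, left and right multiplication by $h$ define commuting operators $h_L,h_R$ on $\mathcal K$ of norm at most $E_0$. Bounded continuous functions of them also pass to the limit. Indeed, on vectors of bounded degree all joint moments converge to those of a compactly supported measure.

On $\mathcal K$ we have
$$AA^\dagger-\mathsf qA^\dagger A=1,\qquad0\le K\le1,\qquad[A,h_R]=K,\qquad KA^\dagger=\mathsf qA^\dagger K.\tag{5.2}$$
These are relations of the chord algebra [7], but we need them on arbitrary vectors. The first two follow from Lemmas 2 and 1. The third is exact, by the Leibniz rule $A(Xh)=(AX)h+KX$.

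For the fourth, use $\|\sum_I\partial_I^\dagger X_I\|^2\le(m+1)\sum_I\|X_I\|^2$ for $X_I$ of degree $m$. On degree $m$, it bounds the squared norm of $KA^\dagger-\mathsf qA^\dagger K$ by
$$(m+1)\max_B\,\mathbb E_I\big(K(|B\triangle I|)-\mathsf qK(|B|)\big)^2 .$$
By symmetry take $|B|\le N/2$. If $|B|\le Lq$, the overlap $|B\cap I|$ has bounded mean, and the expression tends to zero by Lemma 1(b). Otherwise it is $O(e^{-cL})$ by Lemma 1(a). Let $L\to\infty$.

*Step 2: conserved vectors.* The grading and the first relation in (5.2) give the orthogonal decomposition $\mathcal K=\bigoplus_jA^{\dagger j}\ker A$. On the $j$th summand, $[A,A^\dagger]=\mathsf q^j$. For $\varphi\in\ker A$,
$$A^{\dagger j}\varphi=\sqrt{[j]!}\,P_j(h_L)\varphi,$$
where $P_j$ are the orthonormal polynomials of $\mu$.

Suppose that $X=\sum_jP_j(h_L)\varphi_j$, with $\varphi_j\in\ker A$, obeys $h_LX=\pm h_RX$. Then
$$0=\langle X,[A,h_L\mp h_R]X\rangle=\sum_j\mathsf q^j\langle\varphi_j,(1\mp K)\varphi_j\rangle .$$
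Every term is nonnegative. With the lower sign we get $X=0$. With the upper sign we get $K\varphi_j=\varphi_j$. Lemma 1(a) gives $K\le e^{-\lambda/15}$ on monomials outside $\mathcal S$. Each $\varphi_j$ therefore has representatives with values in $\mathcal S$.

*Step 3: only the conserved part survives.* Let $\nu$ be the joint spectral measure of $(h_L,h_R)$ in $O$. For bounded continuous $F$, define
$$\Lambda(F)=\lim\big\langle O_N,e^{-i\tau(h_L-h_R)}F(h_L,h_R)O_N\big\rangle,\qquad\tau=\sigma t_N .$$
Then $\Lambda(1)=\lim C_N(t_N)$. Since $|\Lambda(F)|\le\|F\|_{L^2(\nu)}$, we have $\Lambda(F)=\int F\zeta\,d\nu$ for some $\zeta\in L^2(\nu)$.

Let $g,g'$ be standard Gaussian vectors with correlation $e^{-1/\tau}$. Averaging over either one with the other fixed applies $e^{-\mathcal N/\tau}$. Consider
$$Q=\mathbb E\,\mathrm{tr}\big[O_N^\dagger(g)\,\Phi_{f_1}(g')\,O_N(g)\,\Phi_{f_2}^\dagger(g)\big].$$
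Average over $g'$ and use Proposition 4 with $\alpha=1$. Hölder's inequality and the fourth-moment bound control the error. We find
$$\lim Q=\Lambda\big(e^{-v(E)}f_1(E)f_2(E')\big).$$
On the other hand,
$$\|O_N(g)-O_N(g')\|^2=2\langle O_N,(1-e^{-\mathcal N/\tau})O_N\rangle=O(1/\tau).$$
The matrices $\Phi_{f_j}$ are bounded in operator norm, so we may evaluate both copies of $O_N$ at $g'$ instead. Averaging over $g$ now gives
$$\lim Q=\Lambda\big(f_1(E)\,e^{-v(E')}f_2(E')\big).$$

Products $f_1(E)f_2(E')$ span a dense set. Hence $\zeta$ vanishes unless $v(E)=v(E')$, that is, unless $E=\pm E'$. By Step 2, $\nu$ gives no weight to $E=-E'$. So $\zeta$ is supported on the diagonal.

Let $F$ be a real continuous bump in $E-E'$ that equals one on the diagonal. Then $\Lambda(1)=\Lambda(F^2)$, which is the limiting autocorrelation of $F(h_L,h_R)O$. As the bump narrows, this vector tends to the projection $O^{\rm c}$ of $O$ on $\ker(h_L-h_R)$. Autocorrelations are norm-continuous uniformly in time, so we may replace $O$ by $O^{\rm c}$.

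*Step 4: evaluation.* By Step 2, $O^{\rm c}$ is a norm limit of finite sums $\sum_jP_j(h)\varphi_j$, with $\varphi_j$ of bounded degree and with values in $\mathcal S$. We may cut off the $P_j$ outside $[-E_0,E_0]$ to make them bounded and Lipschitz.

Apply Theorem 2 and average over the couplings. The exceptional event contributes $O(e^{-q/2})$, because Gaussian hypercontractivity bounds $\mathbb E|\varphi_j|^4$ at bounded degree. The autocorrelation of the finite sum is
$$\sum_{k\ge0}\int d\mu\,\Big\|\sum_jP_j(E)(\varphi_j)_k\Big\|^2e^{-k\mathcal T_\lambda t_N\sin\theta}+o(1).$$
For $t_N\ge t_0$, the terms with $k>k_0$ are uniformly small as $k_0\to\infty$. We may therefore take the limit term by term. The result is a completely monotone function of $\lim t_N$, continuous at infinity. Both properties survive the uniform limit in which the finite sums tend to $O^{\rm c}$. ∎

### 5.4 Consequences for the Operator Dictionary

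Times of order $t_*$ have $\eta\sim(\log N)^2/\sqrt N$, well inside our range. For the operators of Theorem 3,
$$\boxed{C_N(t_*+t_1)-C_N(t_*/2)\to0.}\tag{5.3}$$
Theorem 2 gives the same conclusion, with probability tending to one, for every normalized operator in $\mathcal S$. By (2.1), the corresponding difference for a bulk field is close to $1/2$.

Smearing in time only convolves $C_N$ with an integrable function. So (5.3) persists after filtering to any band of Section 2 that carries a finite fraction of the operator's norm. On no such band does the operator behave as the bulk scalar on the stretched horizon.

A normalized free field has a bounded fourth moment, by Wick's theorem. A singlet of bounded degree therefore either fails to have the four-point function of a free field, or fails to show its echo. The absence of bulk propagation, inferred in [1,2] for single fermions at $\lambda=0$, thus extends to these collective operators at every finite $\lambda$.

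For small operators, the energy average cannot be hiding an echo whose arrival time depends on $E$. The power-law error in Theorem 2 permits windows of width $N^{-c'}$ inside the spectrum, for small $c'>0$. Across such a window, a smoothly varying arrival time of order $\log N$ would be effectively constant.

## 6 Future Directions

### 6.1 Remaining Candidates for Bulk Fields

Our results do not disprove the duality. They leave open operators that lie outside $\mathcal S$ and whose degree grows with $N$, such as $\sum_i\chi_i(t)\chi_i(t')$ at cosmic separation. They also allow a dictionary that uses only a vanishing fraction of an operator's spectral weight. Testing either possibility requires finer estimates than ours.

### 6.2 Small λ and Scrambling

The coefficient in (5.1) is exponentially small in $1/\lambda$, so the tail is invisible in perturbation theory about the regime of [1]. Our constants are not uniform as $\lambda\to0$, and limits in which $\lambda$ vanishes with $N$ need separate treatment. We have also not treated out-of-time-order correlators. A version of Proposition 4 for $\chi_i(t)$ would be the main step toward a microscopic proof of hyperfast scrambling.

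## Appendix A: Proofs of the Lemmas

### A.1 Lemma 1

The overlap $|B\cap B'|$ is hypergeometric. Every hypergeometric variable is distributed as a sum of independent Bernoulli variables [17]. If their parameters are $\pi_i$, then $K_k(d)=\prod_i(1-2\pi_i)$. The mean and variance are
$$\sum_i\pi_i=\frac{kd}N,\qquad\sum_i\pi_i(1-\pi_i)=\frac{k(1-y^2)}4\,\frac{N-k}{N-1}.$$
The first bound in (a) follows from $|1-2\pi_i|\le e^{-2\pi_i(1-\pi_i)}$. The second follows by comparison with sampling with replacement, where a collision has probability at most $k^2/2N$.

In (b), the symmetry holds because $q$ is even. The displayed formulas give $\sum_i\pi_i^2=O_L(1/q)$, which yields the estimate.

For (c), the polynomials $Q_k=k!\binom NkK_k$ in $z=Ny$ are monic and obey
$$Q_{k+1}=zQ_k-k(N-k+1)Q_{k-1}.$$
The zeros of $Q_q$ are thus the eigenvalues of a tridiagonal matrix with zero diagonal and entries at most $\sqrt{qN}$. Since $q$ is even, $K(d)>0$ whenever $Ny^2>4q$.

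For $Ny^2\le4q$, use the orthogonality relation and the binomial bound
$$\sum_d2^{-N}\binom NdK(d)^2=\frac1M,\qquad2^{-N}\binom Nd\ge\frac{e^{-Ny^2}}{N+1}.$$
They give $K(d)^2\le(N+1)e^{4q}/M\le e^{-2q}$ for large $N$. ∎

### A.2 Lemma 2

We follow the method of [11]. The commutation relations give
$$AA^\dagger=1+\sum_{I,J}\frac{(-1)^{|I\cap J|}}M\,a_J^\dagger a_I .$$
The coefficient matrix commutes with permutations. It therefore acts as a scalar $\kappa_j$ on the $j$th irreducible component of the functions on $q$-sets, for $0\le j\le q$.

That component contains the function $\prod_{l\le j}(1_{2l-1\in I}-1_{2l\in I})$. Evaluate its image at a set that contains $1,3,\dots,2j-1$ and avoids $2,4,\dots,2j$. This gives
$$\kappa_j=(-2)^j\,\frac{\binom{N-2j}{q-j}}{\binom Nq}\,\mathbb E(-1)^{|I'\cap J'|},$$
where $I',J'$ are random $(q-j)$-subsets of $N-2j$ points. Hence $|\kappa_j|\le(2q/N)^j$. The estimate proving Lemma 1(b) gives $\kappa_0=\mathsf q+O(1/q)$ and $\kappa_1<0$.

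The component $j=0$ contributes $\kappa_0A^\dagger A$, and $A^\dagger A\le\mathcal N$. This proves the bound on $\mathcal E$. Dropping the negative $j=1$ term gives
$$AA^\dagger\le1+\kappa_0A^\dagger A+4\lambda\,\mathcal N/N .$$
The norm of $A^\dagger A$ at degree $m$ equals the norm of $AA^\dagger$ at degree $m-1$. Induction on $m\le n$ bounds both by
$$\frac{R_n^2}4:=\frac{1+4\lambda n/N}{1-\kappa_0}.\qquad∎$$

### A.3 Lemma 3

First consider the ideal oscillator $\mathsf a|m\rangle=\sqrt{[m]}\,|m-1\rangle$. The vacuum spectral measure of $\mathsf a+\mathsf a^\dagger$ is $\mu$. The $q$-Mehler formula (see [5]) states that
$$\mathsf k(E,E'):=\sum_m\mathsf q^mP_m(E)P_m(E')=\frac{(\mathsf q^2;\mathsf q)_\infty}{\prod_{\pm,\pm}(\mathsf qe^{i(\pm\theta\pm\theta')};\mathsf q)_\infty}.$$
Write $d\mu=\varrho(E)\,dE$. Substituting (3.2) gives $2\pi\varrho(E)\mathsf k(E,E)=v(E)$.

Since $[\mathsf a,\mathsf a^\dagger]=\mathsf q^m$, the mean velocity at time $s$ is $2\int_0^s\mathsf c(u)\,du$, where
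$$\mathsf c(u)=\iint\varrho(E)\varrho(E')\,\mathsf k(E,E')\,e^{i(E-E')u}\,dE\,dE' .$$
The amplitude in this integral is $v(E)v(E')$ times a smooth function. One integration by parts in each variable gives $\mathsf c(u)=O(u^{-2})$. Since $\mathsf c$ is even, Fourier inversion yields
$$2\int_0^s\mathsf c\,du=2\pi\int\varrho^2\,\mathsf k(E,E)\,dE+O(1/s)=\int v\,d\mu+O(1/s).\tag{A.1}$$

To compare with finite $N$, put $m_0=\lceil4eE_0s_0\rceil$ and $e_m=A^{\dagger m}1/\sqrt{[m]!}$ for $m\le m_0$. These vectors are orthogonal, because their degrees differ. The definition of $\mathcal E$ gives
$$AA^{\dagger m}1=[m]A^{\dagger(m-1)}1+\sum_{j<m}\mathsf q^jA^{\dagger j}\,\mathcal E\,A^{\dagger(m-1-j)}1 .$$
We have $(R_{m_0}/E_0)^{m_0}\le C$ and $[m]!\ge(\mathsf q;\mathsf q)_\infty(E_0/2)^{2m}$. Lemma 2 therefore gives
$$Ae_m=\sqrt{[m]}\,e_{m-1}+O(m/q),\qquad\|e_m\|^2=1+O(m^2/q),$$
where the error in the first equation has degree $m-1$.

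Thus the map $|m\rangle\mapsto e_m$ is isometric up to $O(m_0^2/q)$. It intertwines the ladder operators, truncated at $m_0$, up to $O(m_0/q)$. By Duhamel's formula it intertwines the truncated evolutions for $|s|\le s_0$, up to $O(s_0^2/q)=O(N^{-1/6})$. Estimate (4.2) with $n=m_0$ removes the truncation on both sides. Together with (A.1), this proves the lemma. ∎
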